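\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Z}{\langle Z\rangle}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Ft}{\tilde F}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\medskip\noindent{\bf step #1} #2.}
\newcommand{\comm}[2]{\medskip\noindent{\em #1. #2}.}

\begin{document}

\title[A short proof of implosion]{A short proof of the implosion of a three dimensional compressible fluid}
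\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Merle, Rapha\"el, Rodnianski and Szeftel on the implosion of finite energy solutions to the three dimensional compressible Navier-Stokes and Euler equations, for all the barotropic laws and blow up speeds in their statement. Like the original proof, it starts from the smooth self-similar Euler profiles which those authors constructed in a separate paper. The whole stability analysis, linear and nonlinear, is carried out here, and ends with a contraction argument in weighted Sobolev spaces. It uses no bootstrap, no topological argument and no repulsivity outside the light cone, and it shows that the imploding data form a Lipschitz manifold.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

A barotropic fluid in $\R^3$ with density $\rho>0$ and velocity $u$ obeys
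\begin{equation}\label{NS}
\left|\begin{array}{l}
\pa_t\rho+\dv(\rho u)=0\\
\rho\pa_tu+\rho u\cdot\nabla u+\nabla\pi=\mu\Delta u+\mu'\nabla\dv u\\
\pi=\frac{\gamma-1}{\gamma}\rho^\gamma,\qquad \gamma>1\\
(\rho,u)_{|t=0}=(\rho_0,u_0).
\end{array}\right.
\end{equation}
These are the Navier-Stokes equations, for which we assume only $\mu+\mu'\ge0$. The case $\mu=\mu'=0$ is that of the Euler equations. We are interested in spherically symmetric solutions whose density tends to zero at spatial infinity, and which \emph{implode}: $\rho$ and $u$ become unbounded at the origin in finite time.

\subsection{Breakdown of solutions and earlier proofs of implosion}

Convexity arguments show that smooth solutions of \eqref{NS} may have a finite life span \cite{sideris,xin,rozanova}, but do not describe the singularity. For the Euler equations, a description of shock formation was given in \cite{christodoulou}, and self-similar implosions carrying a shock go back to \cite{guderley}.

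Implosion from smooth data is due to Merle, Rapha\"el, Rodnianski and Szeftel. They constructed $\mathcal C^\infty$ self-similar Euler profiles in \cite{MRRS1}, and proved in \cite{MRRS2} that these generate finite energy blow up for both equations. The proof in \cite{MRRS2} imports a spectral theory from \cite{MRRSnls} and closes a bootstrap on four families of bounds. This takes exterior estimates in the original variables, two versions of a top order energy estimate, a hierarchy of weighted estimates, a propagation argument across the light cone, and finally Brouwer's theorem.

Further profiles were found in \cite{BCG,SWWZ}. Viscous implosion with a density bounded from below was proved in \cite{BCG}, without symmetry in \cite{CGSS}, and with heat conduction in \cite{GH}. These proofs again combine a truncated linear operator, pointwise bounds and high order energy estimates in a bootstrap. For the Euler equations, a more economical scheme was introduced by Chen, Cialdea, Shkoller and Vicol \cite{CCSV}, see also \cite{chen}. It rests on weighted Sobolev estimates in the whole space, a splitting of the perturbation and a fixed point, and it is the closest predecessor of our argument. The instability of the profiles to shock formation is shown in \cite{CRS}.

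For Navier-Stokes with a decaying density, where the kinematic viscosity $(\mu+\mu')/\rho$ is unbounded, we know of no proof other than that of \cite{MRRS2}.

\subsection{Statement of the result}

Let
\begin{equation}\label{param}
\ell=\frac2{\gamma-1},\qquad
r_\circ(\ell)=\left|\begin{array}{ll}
\frac{3+\ell}{\ell+\sqrt3}&\mbox{for }\ell<3\\[1mm]
1+\frac{2}{(1+\sqrt\ell)^2}&\mbox{for }\ell>3.
\end{array}\right.
\end{equation}
We prove the main theorem of \cite{MRRS2}, in the following form.

\begin{theorem}[Implosion]\label{thmmain}
There is an at most countable set $\{\ell_n\}\subset(0,+\infty)$, with no accumulation point other than $0$, $3$ and $+\infty$, which has the following property. Let $\ell\ne3$ and $\ell\notin\{\ell_n\}$. Assume $\ell>\sqrt3$ for Navier-Stokes, and $\ell>0$ for Euler. Then there are speeds $r_k\in(1,r_\circ(\ell))$, independent of $\mu,\mu'$, with $r_k\to r_\circ(\ell)$, and for each $k\ge1$ a time $T>0$ and a Lipschitz manifold of finite codimension of spherically symmetric finite energy data
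$$(\rho_0,u_0)\in\bigcap_{m\ge0}H^m(\R^3),\qquad\rho_0>0,$$
for which the solution of \eqref{NS} is classical on $[0,T)$ and satisfies, as $t\to T$,
\begin{equation}\label{rates}
\|u(t)\|_{L^\infty}=\frac{c_u(1+o(1))}{(T-t)^{\frac{r_k-1}{r_k}}},\qquad
\|\rho(t)\|_{L^\infty}=\frac{c_\rho(1+o(1))}{(T-t)^{\frac{\ell(r_k-1)}{r_k}}}
\end{equation}
with $c_u,c_\rho>0$. The blow up takes place at the origin only: $\rho(t,0)\to+\infty$, and $\rho^{1/\ell}+|u|\lesssim|x|^{1-r_k}$ uniformly in $t<T$.
\end{theorem}

\subsection{Comments on the result}\label{comments}\

\comm1{What is quoted} Apart from classical facts of linear analysis, we use only the ODE result of \cite{MRRS1} stated as Theorem \ref{thmprofile} below. It defines the numbers $\ell_n$ and $r_k$, and it is also the starting point of \cite{MRRS2}. We do not simplify its proof. In particular, the discreteness of $\{\ell_n\}$ rests, here as there, on a numerical non vanishing check made in \cite{MRRS1}. We use no result of \cite{MRRS2} or \cite{MRRSnls}, nor the exterior repulsivity proved in \cite{MRRS1}.

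\comm2{The manifold} In renormalized variables, the data are the sum of a fixed dampened profile and of $h+\Phi(h)$. Here $h$ runs over a ball in a closed subspace $\U$ of finite codimension in a weighted Sobolev space, and $\Phi$ is a Lipschitz map into a complement $\V\subset\mathcal C^\infty_c$ of $\U$. The smooth data of the theorem correspond to $h\in\U\cap\mathcal C_c^\infty$. Such $h$ are dense in $\U$, and form a subspace of $\mathcal C_c^\infty$ of the same codimension. As in \cite{MRRS2}, the map $\Phi$ depends on the viscosity.

\comm3{Uniqueness} The solution is unique among spherically symmetric classical solutions such that, on compact time intervals, $u$ and the energy are bounded, $\nabla u\in L^1_tL^\infty_x$, and $(\mu+\mu')\nabla u\in L^2_tL^2_x$.

\comm4{Behavior at infinity} Our data have compactly supported velocity. For Euler, the density may decay like an arbitrarily large power of $|x|$. For Navier-Stokes we take $\rho_0\sim|x|^{-4\ell/(\ell+2)}$. This gives the $H^m$ bounds and the finite energy asserted in the theorem. It is slower than the decay chosen in the proof of \cite{MRRS2}, and the mass is finite only if $\ell>6$.

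\subsection{Strategy of the proof}

From \cite{MRRS2} we keep the general picture: viscosity is a decaying perturbation of the renormalized Euler flow, the profile is dampened for $|x|\ge1$, and high derivatives are damped, which leaves finitely many instabilities.

\subsubsection{Linearized stability}
A single inequality, Lemma \ref{lemenergy}, says that the linearized Euler operator is dissipative in weighted Sobolev spaces up to a local $L^2$ term. The idea of attaching to each derivative a factor $\varphi$, which makes exterior repulsivity unnecessary, is taken from \cite{CCSV}. With a weak stationary weight, the inequality yields a spectral gap in a few lines, by the argument of Ionescu-Tulcea, Marinescu and Hennion \cite{hennion}.

\subsubsection{The norm}
We use the same inequality with a time dependent weight $W$, similar to the weights of \cite{MRRS2}. A bound in the resulting norm gives exponential decay near the singularity, and also controls the \emph{relative} change of density in the whole space. No separate pointwise or exterior estimate is then needed. The norm is only shown to stay bounded, so there is no sharp rate to track. A bounded factor in $W$ absorbs the tails of the profile, in the manner of a ghost weight \cite{alinhac}.

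\subsubsection{Viscosity}
We choose the tail of the density so that $W/\rho\sim|x|^2$ at infinity. A radial vector field satisfies the pointwise Hardy inequality $|\nabla u|^2\ge2|u|^2/|x|^2$. For this tail, completing a square then shows that the viscous term has the right sign wherever its coefficient is not small.

\subsubsection{Nonlinear stability}
We freeze the coefficients and solve the linear viscous problem for all times. The high norm is controlled by a low one, as in the damping estimates of \cite{MZ}, and the low norm by Duhamel's formula. The unstable part of the data is found by linear algebra on finite time intervals. This defines a Lyapunov-Perron map, which is bounded in a high norm and contracting in a lower one, as in the local theory of hyperbolic systems \cite{majda}.

\subsection{Organization}
Section \ref{secrenorm} contains the renormalization and the profile, and section \ref{seclinear} the linear inviscid theory. In section \ref{secsetup} we dampen the profile, define $W$ and estimate the viscous term. The linear viscous problem is solved in section \ref{secviscous}, and Theorem \ref{thmmain} is proved in section \ref{secproof}. The appendix collects standard weighted inequalities.

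\subsection*{Constants and notations}\

\noindent-- We write $\Z=(1+|Z|^2)^{1/2}$, $e=Z/|Z|$ and $\Lambda=Z\cdot\nabla$. The radial derivative is $\pa_Z$, or a prime.

\noindent-- A \emph{radial pair} $f=(f^s,f^u)$ consists of a spherically symmetric function $f^s$ and a spherically symmetric vector field $f^u$, parallel to $e$. We set
$$\D f=(\dv f^u,\nabla f^s),\qquad \J f=(e\cdot f^u,f^se).$$
On radial pairs, $\D^2=\Delta$, $\J^2=1$ and
\begin{equation}\label{hardy}
|\nabla f^u|^2=|\pa_Zf^u|^2+2|Z|^{-2}|f^u|^2.
\end{equation}

\noindent-- A \emph{weight} is a smooth radial function $\Omega>0$ with $|\nabla^j\Omega|\le C_j\Z^{-j}\Omega$ for all $j$. For families of weights, the $C_j$ are required to be uniform. We set
$$\|f\|_{m,\Omega}^2=\sum_{j\le m}\int\Omega\Z^{2j}|\nabla^jf|^2dZ,\qquad[f]_m=\|f\|_{m,\Z^{-5}}.$$
The corresponding Hilbert space of radial pairs is $H^m_\Omega$. Radial pairs in $\mathcal C_c^\infty$ are dense in it.

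\noindent-- Implicit constants may depend on the profile, the number of derivatives, the exponent $\eps$ and an upper bound for $\mu+\mu'$. They do not depend on $\tau$, nor on the parameters $\tau_0,\eta,n$ introduced below.

\section{Front renormalization}\label{secrenorm}

\subsection{Equivalent flow}

Define $s>0$ by $\rho=(s^2/2\ell)^{\ell/2}$, so that $s/\ell$ is the speed of sound, and let
$$B(G,f)=G^u\cdot\nabla f+\ell^{-1}G^s\D f,\qquad\nu=(2\ell)^{\ell/2}(\mu+\mu').$$
The operator $B(G,\cdot)$ has symmetric coefficient matrices. In spherical symmetry $\nabla\dv u=\Delta u$, and \eqref{NS} reads $\pa_t(s,u)+B((s,u),(s,u))=(0,\nu s^{-\ell}\Delta u)$. Given $r>1$, set
\begin{equation}\label{renorm}
r(T-t)=e^{-r\tau},\qquad Z=e^\tau x,\qquad(s,u)(t,x)=e^{(r-1)\tau}F(\tau,Z),\qquad F=(S,U).
\end{equation}
The interval $[0,T)$ becomes $[\tau_0,+\infty)$, where $rT=e^{-r\tau_0}$, and we take $\tau_0\ge0$. The equation becomes
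\begin{equation}\label{flow}
(\pa_\tau+\Lambda+r-1)F+B(F,F)=(0,\nu e^{-\delta\tau}S^{-\ell}\Delta U),\qquad\delta=(\ell+1)(r-1)-1.
\end{equation}
From now on $x$ stands for $e^{-\tau}Z$. Functions of $x$ are annihilated by $\pa_\tau+\Lambda$, and $\jb x\le\Z\le e^\tau\jb x$.

\subsection{Blow up profile}

For a radial pair $\bar F=(\bar S,\bar U)$, write $\bar U=\bar ue$ and $\bar c=\bar S/\ell$. The radial characteristic speeds are
$$\lambda_\pm=|Z|+\bar u\pm\bar c.$$

\begin{theorem}[Smooth profiles, \cite{MRRS1}]\label{thmprofile}
There is a set $\{\ell_n\}$ as in Theorem \ref{thmmain} such that, for each $\ell>0$ outside $\{3\}\cup\{\ell_n\}$, there are $r_k\in(1,r_\circ(\ell))$ tending to $r_\circ(\ell)$ with the following property. For $r=r_k$, the equation
\begin{equation}\label{profile}
(\Lambda+r-1)\bar F+B(\bar F,\bar F)=0
\end{equation}
has a spherically symmetric solution $\bar F\in\mathcal C^\infty(\R^3)$ with $\bar S>0$ and $\bar F/|Z|\to0$ at infinity. Moreover, for some $Z_2>0$,
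\begin{equation}\label{rep}
\lambda_\pm'>0\ \ \mbox{for}\ \ 0\le|Z|\le Z_2,\qquad\lambda_->0\ \ \mbox{for}\ \ |Z|>Z_2.
\end{equation}
\end{theorem}

In the Emden variables $w=-\bar u/|Z|$, $\sigma=\bar c/|Z|$ of \cite{MRRS1}, the existence statement is Theorem 1.2 there, together with the discussion of the exceptional set which follows it. The first part of \eqref{rep} is the repulsivity inside the light cone, Lemma 1.6 there, since $\lambda_\pm'=1-w-\Lambda w\pm(\sigma+\Lambda\sigma)$. The second part says that the trajectory stays below the sonic line $w+\sigma=1$ between the sonic point $P_2$ and the origin $P_4$, as it does by construction. The properties \eqref{rep} are recorded in the same form, in two dimensions, in \cite[Lemma 2.2]{CCSV}.

In these variables, \eqref{profile} is the autonomous system
$$(w-1)\Lambda w+\ell\sigma\Lambda\sigma=rw-w^2-\ell\sigma^2,\qquad\tfrac\sigma\ell\Lambda w+(w-1)\Lambda\sigma=\sigma\big[r-(1+\tfrac3\ell)w\big].$$
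Near $(0,0)$ it has the form $\Lambda w=-rw+O(w^2+\sigma^2)$, $\Lambda\sigma=\sigma(-r+O(|w|+\sigma))$, with smooth right hand sides. Hence $\Lambda^j(w,\sigma)=O(|Z|^{-r})$ for all $j$, and $\sigma\simeq|Z|^{-r}$ at infinity. Therefore
\begin{equation}\label{decay}
|\nabla^j\bar F|\lesssim\Z^{1-r-j},\qquad\bar S\simeq\Z^{1-r},\qquad\lim_{|Z|\to\infty}\Lambda\log\bar S=1-r.
\end{equation}

By Cauchy-Schwarz, the first expression for $r_\circ$ in \eqref{param} never exceeds the second. It follows from \eqref{param} that
\begin{equation}\label{ranger}
1<r<2,\qquad(\ell+1)(r-1)<2.
\end{equation}
At $r=r_\circ$, the condition $\delta>0$ reads $\ell>\sqrt3$ if $\ell<3$, and $(\sqrt\ell-1)^2>0$ if $\ell>3$. When $\ell>\sqrt3$ we may thus discard finitely many $r_k$ and assume $\delta>0$. We now fix $r=r_k$ and $\bar F$.

\section{Linear theory for the Euler flow}\label{seclinear}

The linearization of the inviscid flow at $\bar F$ is $\pa_\tau f=Lf$, where
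$$Lf=-(\Lambda+r-1)f-B(\bar F,f)-B(f,\bar F).$$
Let $A=|Z|+\bar u+\bar c\J$ and $A'=1+\bar u'+\bar c'\J$. On the values of radial pairs at a point, these are symmetric matrices with common eigenvectors, and with eigenvalues $\lambda_\pm$ and $\lambda_\pm'$.

\subsection{Commuting with derivatives}

\begin{lemma}\label{lemcomm}
For $m$ even and $f$ a radial pair,
$$\Delta^{m/2}Lf=(L-mA')\Delta^{m/2}f+Q_mf,\qquad|Q_mf|\lesssim_m\sum_{j<m}\Z^{-r-m+j}|\nabla^jf|.$$
\end{lemma}

\begin{proof}
Let first $m=2$. We have $[\Delta,\Lambda]=2\Delta$. The only other second order terms in $-[\Delta,L]f$ are $2\pa_i\bar U_j\pa_i\pa_jf+2\nabla\bar c\cdot\nabla\D f$. Since $\pa_i\bar U_j=\bar u'\delta_{ij}+(\bar u/|Z|-\bar u')(\delta_{ij}-e_ie_j)$, we find on radial pairs
\begin{align*}
\pa_i\bar U_j\pa_i\pa_jf&=\bar u'\Delta f+2\,\frac{\bar u-|Z|\bar u'}{|Z|^3}\big(\Lambda f-(0,f^u)\big),\\
\nabla\bar c\cdot\nabla\D f&=\bar c'\J\Delta f-2\,\frac{\bar c'}{|Z|}\,(0,\nabla f^s).
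\end{align*}
Both quotients are smooth, because $\bar u$ is odd and $\bar c$ is even. By \eqref{decay}, $Q_2=a_1\cdot\nabla+a_0$ with smooth coefficients such that $\nabla^ja_i=O(\Z^{-r-2+i-j})$. Also, $\bar c'\J f=(\nabla\bar c\cdot f^u,f^s\nabla\bar c)$, so $A'-1$ is a smooth matrix whose derivatives of order $j$ are $O(\Z^{-r-j})$. The general case follows by induction and the Leibniz rule.
\end{proof}

\begin{lemma}\label{lemphi}
There are a weight $\varphi\simeq\Z$ and $c_0>0$ such that $\lambda_\pm'-\lambda_\pm\varphi'/\varphi\ge c_0\Z^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{rep}, the function $\psi=\min_\pm\lambda_\pm'/\lambda_\pm$ is continuous for $|Z|>Z_2$, and positive near $Z_2$. At infinity, $\psi=|Z|^{-1}+O(|Z|^{-1-r})>(1+|Z|)^{-1}$, since $r>1$. We can therefore choose $\varphi'/\varphi$ smooth, zero near $[0,Z_2]$, less than $\psi$ on $(Z_2,\infty)$, and equal to $(1+|Z|)^{-1}$ for large $|Z|$. Then $\lambda_\pm'-\lambda_\pm\varphi'/\varphi$ is positive everywhere, and is $(1+|Z|)^{-1}+O(|Z|^{-r})$ at infinity.
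\end{proof}

\subsection{The energy inequality}

For $m$ even and a large constant $M$, let
$$(f,g)_{m,\Omega}=\int\Omega\Big(\varphi^{2m}\Delta^{m/2}f\cdot\Delta^{m/2}g+Mf\cdot g\Big).$$
If $\Omega$ is a weight, then $(f,f)_{m,\Omega}\simeq\|f\|_{m,\Omega}^2$ by Lemma \ref{lemsob}.

\begin{lemma}[Dissipativity up to a local term]\label{lemenergy}
Let $W(\tau,\cdot)$, $\tau\ge0$, be a family of weights with $|\pa_\tau W|\lesssim W$ and
\begin{equation}\label{condW}
(\pa_\tau+\Lambda)\log W\le2r-5-\Z^{-1}+C\Z^{-2}.
\end{equation}
There is $R>0$ such that, for every large even $m$, every $M\ge M(m)$ and all $f\in H^{m+1}_W$,
$$\tfrac12(f,f)_{m,\pa_\tau W}+(Lf,f)_{m,W}\lesssim\int_{|Z|\le R}W|f|^2.$$
\end{lemma}

\begin{proof}
We may assume $f\in\mathcal C_c^\infty$. Let $j\in\{0,m\}$, $p=\Delta^{j/2}f$ and $\Omega=W\varphi^{2j}$. Since $p\cdot\D p=\dv(p^sp^u)$, integration by parts gives
$$-\int\Omega\,p\cdot\big(\Lambda p+B(\bar F,p)\big)=\frac12\int\dv\big(\Omega(Z+\bar U)\big)|p|^2+\frac12\int(\Omega\bar c)'\,p\cdot\J p.$$
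Together with Lemma \ref{lemcomm} and \eqref{decay}, this yields
$$T_j:=\frac12\int\pa_\tau\Omega\,|p|^2+\int\Omega\,p\cdot\Delta^{j/2}Lf=\int\Omega\,p\cdot\Gamma_jp+\int\Omega\,p\cdot Q_jf,$$
where $Q_0=0$ and
$$\Gamma_j=\frac12(\pa_\tau+\Lambda)\log W+\frac52-r+O(\Z^{-r})-j\Big(A'-\frac{\varphi'}\varphi A\Big).$$
The $O$ term does not depend on $j$. By \eqref{condW}, \eqref{ranger} and Lemma \ref{lemphi},
$$\Gamma_j\le-\big(\tfrac12+jc_0\big)\Z^{-1}+C_0\Z^{-r}.$$
For $j=0$, since $r>1$, there is $R$ such that
$$T_0\le-\tfrac14\|f\|_{0,W/\Z}^2+C_0\int_{|Z|\le R}W|f|^2.$$
For $j=m\ge C_0/c_0$, Lemma \ref{lemsob} (ii) gives
$$T_m\le-\frac12\int\Omega\Z^{-1}|p|^2+C_m\|f\|_{m,W/\Z}\|f\|_{m-1,W/\Z}\le C_m'\|f\|_{0,W/\Z}^2.$$
The quantity to be estimated is $T_m+MT_0$, and it suffices to take $M\ge4C_m'$.
\end{proof}

\subsection{Spectral gap}

We use the following classical existence result \cite{VH,kawashima}. On a compact time interval, consider
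\begin{equation}\label{classical}
\pa_\tau f+\sum_{j=1}^3A_j\pa_{x_j}f+A_0f=(0,a\Delta_xf^u)+q,\qquad x\in\R^3.
\end{equation}
Assume that $A_1,A_2,A_3$ are symmetric, that all coefficients are smooth and bounded with all their derivatives, and that either $a\equiv0$ or $\inf a>0$. Then data and sources which are smooth with values in $\cap_mH^m$ give a unique solution with the same regularity. Since $\jb x^jf$ solves a system of the same form, the solution is in the Schwartz class in $x$ if the data and the source are. By uniqueness it is a radial pair if the problem is spherically symmetric. In the variables $(\tau,x)$, the equation $\pa_\tau f=Lf$ is of this form.

The family $e^{2\tau}\Z^{-7}$ satisfies \eqref{condW}. Fix an even $m_0\ge4$ to which Lemma \ref{lemenergy} applies for this family, and let
$$X=H^{m_0}_{\Z^{-7}},\qquad\|f\|_X^2=(f,f)_{m_0,\Z^{-7}}.$$

\begin{proposition}[Exponential dichotomy]\label{propgap}
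The operator $L$ defines a strongly continuous semigroup $e^{\tau L}$ on $X$, whose generator has a domain containing $H^{m_0+1}_{\Z^{-7}}$. For arbitrarily small $\eps>0$, there are $\theta>0$ and a finite rank projection $P$, commuting with $e^{\tau L}$, such that the semigroup is invertible on the range of $P$ and
\begin{equation}\label{dich}
\|e^{\tau L}(1-P)\|_{X\to X}\lesssim e^{-(\eps+\theta)\tau},\qquad\|e^{-\tau L}P\|_{X\to X}\lesssim e^{(\eps-\theta)\tau},\qquad\tau\ge0.
\end{equation}
\end{proposition}

\begin{proof}
For $f$ in the Schwartz class, Lemma \ref{lemenergy} gives
\begin{equation}\label{LY}
\|e^{\tau L}f\|_X^2\le e^{-2\tau}\|f\|_X^2+C\int_0^\tau\|e^{\tau'L}f\|_{L^2(|Z|\le R)}^2d\tau'.
\end{equation}
By Gronwall's lemma and density, $e^{\tau L}$ extends to a strongly continuous semigroup satisfying \eqref{LY} on $X$. The claim on the domain holds because the generator is closed and $L$ is bounded from $H^{m_0+1}_{\Z^{-7}}$ to $X$.

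Let $\Pi_n$ be finite rank orthogonal projections increasing to the identity. Any sequence of unit vectors $f_n\in\ker\Pi_n$ tends weakly to zero. As $X$ embeds compactly in $L^2(|Z|\le R)$, the integral in \eqref{LY} tends to zero along this sequence, by dominated convergence. Hence $\limsup_n\|e^L(1-\Pi_n)\|\le e^{-1}$, and $e^L$ is the sum of a finite rank operator and of an operator of norm less than $e^{-1/2}$. By the analytic Fredholm theorem, its spectrum in $|z|\ge e^{-1/2}$ consists of finitely many eigenvalues of finite algebraic multiplicity. Take any $\eps\in(0,\frac12)$ such that none of them has modulus $e^{-\eps}$, and let $P$ be the Riesz projection for those of larger modulus. Then \eqref{dich} follows from the spectral radius formula.
\end{proof}

We fix such an $\eps$ with $\eps\le r-1$, and with $4\eps\le\delta$ if $\nu>0$. Since $\mathcal C_c^\infty$ is dense in $X$, we can also fix a space $\V\subset\mathcal C_c^\infty$ of radial pairs which $P$ maps bijectively onto its range.

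\section{Setting up the fixed point}\label{secsetup}

\subsection{Dampening of the profile}

Fix $\beta$ such that
\begin{equation}\label{beta}
\beta\ge r-1,\qquad\ell\beta>\tfrac32,\qquad(\ell+2)\beta>3.
\end{equation}
If $\nu=0$, any large $\beta$ will do. If $\nu>0$, we take
$$\beta=\frac4{\ell+2},$$
which is allowed by \eqref{ranger} and $\ell>\sqrt3$. Let $\zeta>0$ and $\chi$ be smooth radial functions, equal to $1$ for $|x|\le1$, with $\zeta=|x|^{r-1-\beta}$ and $\chi=0$ for $|x|\ge2$. Set
$$F_D=(S_D,U_D)=\big(\zeta(x)\bar S,\chi(x)\bar U\big),\qquad\Ft=F_D-\bar F,\qquad\kappa=\nu e^{-\delta\tau}S_D^{-\ell}.$$
Then $S_D\simeq\Z^{1-r}\jb x^{r-1-\beta}$ is a family of weights, and $|\nabla^jF_D|\lesssim S_D\Z^{-j}$. When $\nu=0$, all terms and statements below which involve $\kappa$ or $\delta$ are to be omitted. By \eqref{ranger} and $\ell\beta<4$,
\begin{equation}\label{kappa}
\kappa\lesssim e^{-\delta\tau}\Z^4\ \ \mbox{everywhere},\qquad\kappa\lesssim_{x_0}e^{-\delta\tau}\Z^2\ \ \mbox{for}\ \ |x|\le x_0.
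\end{equation}
Let $\E=(\pa_\tau+\Lambda+r-1)F_D+B(F_D,F_D)$. By \eqref{profile}, $\E=B(F_D,F_D)-\mathrm{diag}(\zeta,\chi)B(\bar F,\bar F)$. Therefore
\begin{equation}\label{pointwise}
|\nabla^j\E|\lesssim S_D\Z^{-r-j}{\bf 1}_{|x|\ge1},\qquad|\nabla^j\Ft|\lesssim\Z^{1-r-j}{\bf 1}_{|x|\ge1}.
\end{equation}

The pair $F=F_D+f$ solves \eqref{flow} if and only if
\begin{equation}\label{nonlinear}
\pa_\tau f=\mathcal L_ff-\E+(0,\kappa\,b(f)),
\end{equation}
where
\begin{gather*}
\mathcal L_gf=Lf-B(\Ft+g,f)-B(f,\Ft)+(0,\kappa\Delta f^u),\\
b(g)=\Delta U_D+\vartheta(g)\Delta(U_D+g^u),\qquad\vartheta(g)=(1+g^s/S_D)^{-\ell}-1.
\end{gather*}

\subsection{The weight}

From now on,
\begin{equation}\label{defW}
W=e^{2\eps\tau}\Z^{2r-5-2\eps}\big(1+\Z^{-1}\big)\jb x^{2(\beta-r+1)+2\eps+1}.
\end{equation}
This is a family of weights with $|\pa_\tau W|\lesssim W$. It satisfies \eqref{condW}, since $\pa_\tau+\Lambda$ annihilates the last factor and $\Lambda\log(1+\Z^{-1})=-\Z^{-1}+O(\Z^{-2})$. Moreover,
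\begin{equation}\label{sizeW}
W\ge e^{2\eps\tau}\Z^{-5},\qquad WS_D^2\Z^3\simeq\Big(\frac{e^\tau\jb x}{\Z}\Big)^{2\eps}\jb x\ge1.
\end{equation}
Consequently
\begin{equation}\label{embed}
\|f\|_{m,\Z^{-7}}\le[f]_m\le e^{-\eps\tau}\|f\|_{m,W},\qquad\|f/S_D\|_{m,\Z^{-3}}\lesssim\|f\|_{m,W}.
\end{equation}
We measure the dissipation and the viscous sources by
$$|u|_m=\|u\|_{m+1,W\kappa\Z^{-2}},\qquad|b|_m^*=\|b\|_{m-1,W\kappa\Z^2},\qquad\mbox{so that}\ \ |\Delta u|_m^*\lesssim|u|_m.$$
The errors due to the profile are small:
\begin{equation}\label{errors}
[\Ft]_m+\|\E\|_{m,W}\lesssim e^{-r\tau},\qquad|U_D|_m\lesssim e^{-\eps\tau}.
\end{equation}
Indeed, \eqref{pointwise} and \eqref{sizeW} bound the squares of the first two norms by a multiple of $\int_{|x|\ge1}|x||Z|^{-2r-3}dZ\simeq e^{-2r\tau}$. Since $U_D$ is supported in $|x|\le2$, \eqref{kappa} and \eqref{sizeW} bound the square of the third by a multiple of $e^{(2\eps-\delta)\tau}\int\Z^{-3-2\eps}dZ$.

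\subsection{Dissipation}

To construct solutions we will also need the truncated viscosities
$$\kappa_n=\kappa\jb{x/n}^{-\ell\beta}\le\kappa,\qquad n\ge1.$$
On a compact time interval, each $\kappa_n$ is bounded above and below.

\begin{lemma}[Sign of the viscous term]\label{lemvisc}
Let $m\ge2$ be even and $M\ge M(m)$. There is $c>0$ such that, for radial pairs $f$ with $u=f^u$,
\begin{align}
\big|\big((0,\kappa b),f\big)_{m,W}\big|&\lesssim|b|_m^*|u|_m,\label{dual}\\
\big((0,\kappa\Delta u),f\big)_{m,W}&\le-c|u|_m^2+Ce^{-\delta\tau}\|f\|_{0,W}^2.\label{diss}
\end{align}
The same holds, uniformly in $n$, if $\kappa$ is replaced by $\kappa_n$, also in the definition of the norms.
\end{lemma}

\begin{proof}
We treat $\kappa_n$, with the convention $\kappa_\infty=\kappa$, and set $\omega=W\kappa_n$. By density we may assume $u\in\mathcal C_c^\infty$.

\step1{Top order} We define the pairing by one integration by parts:
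$$\int W\varphi^{2m}\Delta^{m/2}(\kappa_nb)\cdot\Delta^{m/2}u=-\int\nabla\Delta^{m/2-1}(\kappa_nb)\cdot\nabla\big(W\varphi^{2m}\Delta^{m/2}u\big).$$
The Leibniz rule and Cauchy-Schwarz give \eqref{dual}. For $b=\Delta u$, the right hand side is
\begin{equation}\label{top}
-\int\omega\varphi^{2m}|\nabla\Delta^{m/2}u|^2+O\big(|u|_m|u|_{m-1}\big)\le-c|u|_m^2+C_m\int\omega\Z^{-2}|u|^2,
\end{equation}
by Lemma \ref{lemsob} (ii).

\step2{Order zero} Let $a=\Lambda\log\omega$. Using \eqref{hardy} and completing the square,
$$\int\omega\,u\cdot\Delta u=-\int\omega\Big(|\pa_Zu|^2+\frac{2|u|^2}{|Z|^2}+\frac a{|Z|}u\cdot\pa_Zu\Big)\le-\int\omega\Big(2-\frac{a^2}4\Big)\frac{|u|^2}{|Z|^2}.$$
By \eqref{decay} and \eqref{defW}, as $|x|\to\infty$ we have, uniformly in $\tau$ and $n$,
$$a=(\ell+2)\beta-2-\frac{\ell\beta|x|^2}{n^2+|x|^2}+o(1).$$
Since $(\ell+2)\beta=4$ and $\ell\beta<4$, there is $x_0$ such that $|a|\le\frac52$, and hence $2-\frac{a^2}4\ge\frac7{16}$, for $|x|\ge x_0$. For $|x|\le x_0$ we use $|a|/|Z|\lesssim\Z^{-1}$ and \eqref{kappa}. We obtain
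$$\int\omega\,u\cdot\Delta u\le-\frac7{16}\int\omega\Z^{-2}|u|^2+Ce^{-\delta\tau}\int W|u|^2.$$
Adding $M$ times this inequality to \eqref{top} proves \eqref{diss}.
\end{proof}

We fix an even integer $K\ge m_0+4$, and then $M$, such that Lemmas \ref{lemenergy} and \ref{lemvisc} hold for the weight \eqref{defW} with $m=K-2$ and with $m=K$.

\section{The linearized viscous flow}\label{secviscous}

Given $g,h,q,b$, we look for $f$ on $[\tau_0,+\infty)$ such that
\begin{equation}\label{linear}
\pa_\tau f=\mathcal L_gf+q+(0,\kappa b),\qquad f(\tau_0)\in h+\V.
\end{equation}
The component of $f(\tau_0)-h$ in $\V$ is part of the unknown. Set
\begin{align*}
N_m(f)&=\sup_{\tau\ge\tau_0}\|f\|_{m,W}+\Big(\int_{\tau_0}^\infty|f^u|_m^2\,d\tau\Big)^{1/2},\\
I_m&=\|h\|_{m,W(\tau_0)}+\int_{\tau_0}^\infty\|q\|_{m,W}\,d\tau+\Big(\int_{\tau_0}^\infty(|b|_m^*)^2\,d\tau\Big)^{1/2}.
\end{align*}

\begin{proposition}\label{proplinear}
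Let $\tau_0$ be large enough and let $[g(\tau)]_K\le e^{-\eps\tau}$ for $\tau\ge\tau_0$.

\noindent{\rm(i)} Every solution of \eqref{linear} with $N_K(f)<\infty$ satisfies $N_{K-2}(f)\lesssim I_{K-2}$.

\noindent{\rm(ii)} If $I_K<\infty$, there is exactly one such solution, and $N_K(f)\lesssim I_K$.
\end{proposition}

\begin{proof}
We first prove an a priori estimate. Let $m\in\{K-2,K\}$ and $\tau_0<\tau_1\le\infty$. Let $f$ solve \eqref{linear} up to time $\tau_1$, where we allow $[g]_K\le2e^{-\eps\tau}$ and allow $\kappa_n$ in place of $\kappa$. Compute $N=N_m(f)$ and $I=I_m$ on this interval, with the same viscosity. Assume that $N$ and $I$ are finite, that $\|f\|_{m+1,W}$ is bounded, and that $Pf(\tau_1)=0$ if $\tau_1<\infty$. We claim
\begin{equation}\label{apriori}
N\lesssim I.
\end{equation}

\step1{Energy estimate} Each term on the right of \eqref{linear} is either locally integrable in time with values in $H^m_W$, or of the form $(0,\kappa\tilde b)$ with $|\tilde b|_m^*\in L^2_\tau$. After a cutoff at spatial infinity and a mollification in time, we may therefore differentiate $(f,f)_{m,W}$ using the equation. We apply Lemma \ref{lemenergy} to $L$, Lemma \ref{lemvisc} to the viscous terms, and \eqref{bilinear} to the two $B$ terms, recalling \eqref{errors}. Since $W\simeq e^{2\eps\tau}$ for $|Z|\le R$, this gives
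$$\frac12\frac d{d\tau}(f,f)_{m,W}+c|f^u|_m^2\lesssim e^{2\eps\tau}\|f\|_X^2+e^{-\eps\tau}\|f\|_{m,W}^2+\|q\|_{m,W}\|f\|_{m,W}+|b|_m^*|f^u|_m.$$
Integrating in time,
\begin{equation}\label{high}
N^2\lesssim\|f(\tau_0)\|_{m,W(\tau_0)}^2+\int_{\tau_0}^{\tau_1}e^{2\eps\tau}\|f\|_X^2\,d\tau+e^{-\eps\tau_0}N^2+IN.
\end{equation}

\step2{The low norm} Let $G=\pa_\tau f-Lf$. By \eqref{kappa} and \eqref{sizeW}, we have $e^{2\eps\tau}\kappa\Z^{-7}\lesssim e^{-\delta\tau}W\Z^2$. As $m_0<m$, it follows from this, \eqref{embed}, \eqref{errors} and \eqref{bilinear} that
$$e^{\eps\tau}\|G\|_X\lesssim e^{-\eps\tau}\|f\|_{m,W}+\|q\|_{m,W}+e^{-\delta\tau/2}\big(|f^u|_m+|b|_m^*\big).$$
The norm of the right hand side in $L^1_\tau$ is at most a multiple of
$$J=I+e^{-\eps\tau_0}N.$$
We write Duhamel's formula forward for the stable part and backward for the unstable part:
\begin{align*}
(1-P)f(\tau)&=e^{(\tau-\tau_0)L}(1-P)f(\tau_0)+\int_{\tau_0}^\tau e^{(\tau-\tau')L}(1-P)G(\tau')\,d\tau',\\
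Pf(\tau)&=-\int_\tau^{\tau_1}e^{(\tau-\tau')L}PG(\tau')\,d\tau'.
\end{align*}
The second formula has no boundary term. For $\tau_1<\infty$ this is our assumption, and for $\tau_1=\infty$ it follows from \eqref{dich} and $\|f\|_X\lesssim e^{-\eps\tau}N$.

By \eqref{dich}, the second formula gives $e^{\eps\tau_0}\|Pf(\tau_0)\|_X\lesssim J$. Write $f(\tau_0)=h+v$ with $v\in\V$. The elements of $\V$ are supported in a fixed ball, on which $W\simeq e^{2\eps\tau}$, and $P$ is injective on the finite dimensional space $\V$. Hence, by \eqref{embed},
$$\|v\|_{m,W(\tau_0)}\lesssim e^{\eps\tau_0}\|Pv\|_X\lesssim e^{\eps\tau_0}\big(\|Pf(\tau_0)\|_X+\|h\|_X\big)\lesssim J.$$
Thus $e^{\eps\tau_0}\|f(\tau_0)\|_X\lesssim\|f(\tau_0)\|_{m,W(\tau_0)}\lesssim J$. The two formulas and \eqref{dich} now give
$$e^{\eps\tau}\|f(\tau)\|_X\lesssim e^{-\theta(\tau-\tau_0)}J+\int_{\tau_0}^{\tau_1}e^{-\theta|\tau-\tau'|}e^{\eps\tau'}\|G(\tau')\|_X\,d\tau',$$
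whose norm in $L^2_\tau$ is $\lesssim J$ by Young's inequality. Inserting these bounds into \eqref{high}, we get $N^2\lesssim I^2+IN+e^{-\eps\tau_0}N^2$. This proves \eqref{apriori} for $\tau_0$ large. The case $m=K-2$, $\tau_1=\infty$ is statement (i), and it implies the uniqueness in (ii).

\step3{Existence} Let $\tau_1=\tau_0+n$ and replace $\kappa$ by $\kappa_n$. Replace $h,q,b$ by smooth compactly supported approximations, converging in the norms which define $I_K$. By truncation and mollification, replace $g$ by smooth compactly supported $g_n$ with $[g_n]_K\le2e^{-\eps\tau}$ and $g_n\to g$ in $L^2_{\rm loc}$.

In the variables $(\tau,x)$, the resulting equation has the form \eqref{classical}. For each $v\in\V$, it has a Schwartz class solution $f$ with data $h+v$. The map $v\mapsto Pf(\tau_1)$ is affine from $\V$ to the range of $P$, and these spaces have the same finite dimension. Its linear part is injective, by \eqref{apriori} with $I=0$. So there is $v_n\in\V$ whose solution $f_n$ satisfies $Pf_n(\tau_1)=0$.

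The estimate \eqref{apriori} with $m=K$ bounds $f_n$ and $v_n$ uniformly in $n$. Along a subsequence, $v_n$ converges and $f_n$ converges weakly in the local spaces $L^2_\tau H^K_Z$. Since $\kappa_n\to\kappa$ locally uniformly, the limit $f$ solves \eqref{linear}. By lower semicontinuity on compact sets, $N_K(f)\lesssim I_K$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secproof}

\step1{The contraction} Let $\eta>0$ be small, and take $\tau_0$ so large that Proposition \ref{proplinear} applies and $e^{-\eps\tau_0}\le\eta^2$. Let
$$\mathcal B=\{g:\ N_K(g)\le\eta\},\qquad\U=H^K_{W(\tau_0)}\cap\ker P.$$
By weak compactness, $\mathcal B$ is complete for the norm $N_{K-2}$. By \eqref{embed}, every $g\in\mathcal B$ satisfies $[g]_K\le e^{-\eps\tau}$.

For $m\ge2$, the functions with finite norm $\|\cdot\|_{m,\Z^{-3}}$ form a Banach algebra, by Lemma \ref{lemsob} (iii). Expanding $\vartheta$ in a power series and using \eqref{embed}, we obtain for $g_1,g_2\in\mathcal B$ and $2\le m\le K$
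\begin{equation}\label{theta}
\|\vartheta(g_1)-\vartheta(g_2)\|_{m,\Z^{-3}}\lesssim\|g_1-g_2\|_{m,W},\qquad\|\vartheta(g_1)\|_{m,\Z^{-3}}\lesssim\eta.
\end{equation}

For $g\in\mathcal B$ and $h\in\U$ with $\|h\|_{K,W(\tau_0)}<\eta^2$, let $\Psi(g,h)$ be the solution of \eqref{linear} with $q=-\E$ and $b=b(g)$. By \eqref{theta} and Lemma \ref{lemsob} (iii), $|b(g)|_K^*\lesssim|U_D|_K+\eta|g^u|_K$. With \eqref{errors}, this gives $I_K\lesssim\eta^2$. Hence $N_K(\Psi(g,h))\lesssim\eta^2$, and $\Psi(g,h)\in\mathcal B$ for $\eta$ small.

Let now $f_i=\Psi(g_i,h_i)$, $i=1,2$. The difference $f_1-f_2$ solves \eqref{linear} with $g=g_1$, $h=h_1-h_2$ and
$$q=-B(g_1-g_2,f_2),\qquad b=\big(\vartheta(g_1)-\vartheta(g_2)\big)\Delta(U_D+g_2^u)+\vartheta(g_1)\Delta(g_1^u-g_2^u).$$
By \eqref{bilinear}, \eqref{embed} and \eqref{theta},
\begin{align*}
\|q\|_{K-2,W}&\lesssim\eta e^{-\eps\tau}\|g_1-g_2\|_{K-2,W},\\
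|b|_{K-2}^*&\lesssim\big(|U_D|_K+|g_2^u|_K\big)\|g_1-g_2\|_{K-2,W}+\eta|g_1^u-g_2^u|_{K-2}.
\end{align*}
Proposition \ref{proplinear} (i) therefore gives
\begin{equation}\label{contraction}
N_{K-2}(f_1-f_2)\le C\|h_1-h_2\|_{K-2,W(\tau_0)}+C\eta N_{K-2}(g_1-g_2).
\end{equation}
We fix $\eta$ small, with $C\eta\le\frac12$. Then $\Psi(\cdot,h)$ has a unique fixed point $f_h\in\mathcal B$, and $f_h$ solves \eqref{nonlinear} on $[\tau_0,+\infty)$.

\step2{The manifold} By \eqref{contraction}, the map $\Phi(h)=f_h(\tau_0)-h\in\V$ is Lipschitz. By the choice of $\V$, we have $H^K_{W(\tau_0)}=\U\oplus\V$. The data
$$F(\tau_0)=F_D(\tau_0)+h+\Phi(h)$$
thus form a Lipschitz graph of codimension $\dim\V$. Since $\V\subset\mathcal C_c^\infty$, the projection on $\U$ along $\V$ preserves $\mathcal C_c^\infty$. So $\U\cap\mathcal C_c^\infty$ is dense in $\U$, and has codimension $\dim\V$ in $\mathcal C_c^\infty$.

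Let $F=F_D+f_h$. By \eqref{sizeW} and Lemma \ref{lemsob} (i), after decreasing $\eta$ if necessary,
\begin{equation}\label{final}
\tfrac12S_D\le S\le2S_D,\qquad|\nabla^jF|\lesssim S_D\Z^{-j}\quad(j\le K-2).
\end{equation}
Since $K\ge8$, the equation shows that $F$ is a classical solution of \eqref{flow}. Through \eqref{renorm}, it defines a classical solution $(\rho,u)$ of \eqref{NS} on $[0,T)$, with $\rho>0$. On compact subintervals, $\rho\simeq\jb x^{-\ell\beta}$ and $\rho|u|^2+\rho^\gamma\lesssim\jb x^{-(\ell+2)\beta}$, so the energy is finite by \eqref{beta}. If $h\in\mathcal C_c^\infty$, then $u_0\in\mathcal C_c^\infty$, and $\rho_0$ is smooth with all derivatives $O(\jb x^{-\ell\beta})$. As $\ell\beta>\frac32$, these data belong to every $H^m$.

\step3{Blow up} By Lemma \ref{lemsob} (i) and \eqref{defW}, $|f_h|\lesssim e^{-\eps\tau}\Z^{1-r+\eps}\le e^{-\eps\tau}$. By \eqref{pointwise}, $|\Ft|\lesssim e^{-(r-1)\tau}$. Hence
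$$\|F(\tau)-\bar F\|_{L^\infty(\R^3)}\lesssim e^{-\eps\tau}.$$
In view of \eqref{renorm}, this proves $\rho(t,0)\to+\infty$, and \eqref{rates} with
$$c_u=r^{-\frac{r-1}r}\|\bar U\|_{L^\infty},\qquad c_\rho=r^{-\frac{\ell(r-1)}r}(2\ell)^{-\frac\ell2}\|\bar S\|_{L^\infty}^\ell.$$
Here $\bar U\not\equiv0$, because \eqref{profile} gives $\dv\bar U(0)=-\ell(r-1)$. Finally, \eqref{final} and $S_D\lesssim\Z^{1-r}$ give $|\nabla^j(s,u)|\lesssim|x|^{1-r-j}$ for $j\le K-2$, uniformly in $t<T$.

\step4{Uniqueness} We use the relative energy method \cite{dafermos,germain} on an interval $[0,T']$ with $T'<T$. Constants may now depend on $T'$ and on the solutions. Let $\bar\mu=\mu+\mu'$. If $\bar\mu>0$, then $W\kappa\Z^{-2}\simeq1$ on this interval, so the bound on $\int|f_h^u|_K^2\,d\tau$ and Lemma \ref{lemsob} (i) give
\begin{equation}\label{extra}
\nabla u\in L^2_tL^2_x,\qquad\jb x^3\Delta u\in L^2_tL^\infty_x.
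\end{equation}
With \eqref{final}, this puts $(\rho,u)$ in the class of Comment 3 of section \ref{comments}.

Let $(\tilde\rho,\tilde u)$ be another solution in this class with the same data. Integrating the continuity equation along trajectories, we get $\tilde\rho\simeq\rho_0\simeq\rho$. Set $v=\tilde u-u$ and
$$H=\frac{\tilde\rho^\gamma-\rho^\gamma}\gamma-\rho^{\gamma-1}(\tilde\rho-\rho)\simeq\rho^\gamma\Big(1-\frac{\tilde\rho}\rho\Big)^2,\qquad\mathcal R=\int\frac12\tilde\rho|v|^2+H.$$
The equations give
$$\frac{d\mathcal R}{dt}+\bar\mu\int|\nabla v|^2=-\int\tilde\rho\,(v\cdot\nabla u)\cdot v-(\gamma-1)\int H\dv u+\bar\mu\int\Big(1-\frac{\tilde\rho}\rho\Big)\Delta u\cdot v.$$
There is no flux at infinity, by the bounds defining the class and \eqref{hardy}. The first two terms on the right are $O(\mathcal R)$. If $\bar\mu>0$, then $\rho^\gamma\simeq\jb x^{-4}$, and \eqref{hardy} bounds the last term by $\bar\mu\int|\nabla v|^2+C\|\jb x^3\Delta u\|_{L^\infty}^2\mathcal R$. By \eqref{extra} and Gronwall's lemma, $\mathcal R\equiv0$. This completes the proof of Theorem \ref{thmmain}.\qed

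\appendix

\section{Weighted Sobolev inequalities}

Let $D^m=\Delta^{m/2}$ for $m$ even, and $D^m=\nabla\Delta^{(m-1)/2}$ for $m$ odd.

\begin{lemma}\label{lemsob}
Let $\Omega$ be a weight. The following bounds hold, with constants which depend on $\Omega$ only through the $C_j$.

\noindent{\rm(i)} $|\nabla^jf|\lesssim\Omega^{-1/2}\Z^{-3/2-j}\|f\|_{j+2,\Omega}$.

\noindent{\rm(ii)} $\|f\|_{m,\Omega}\simeq\|\Z^mD^mf\|_{0,\Omega}+\|f\|_{0,\Omega}$, and $\|f\|_{m-1,\Omega}\le\alpha\|f\|_{m,\Omega}+C_\alpha\|f\|_{0,\Omega}$ for every $\alpha>0$.

\noindent{\rm(iii)} $\|af\|_{m,\Omega}\lesssim\|a\|_{m,\Z^{-3}}\|f\|_{m,\Omega}$ for $m\ge2$.

\noindent{\rm(iv)} $\|\Z^m[D^m,a]\nabla f\|_{0,\Omega}\lesssim[a]_m\|f\|_{m,\Omega}$ for $m\ge3$.

\noindent Consequently, for $m\ge4$ even,
\begin{equation}\label{bilinear}
\left|\begin{array}{l}
\|B(G,f)\|_{m,\Omega}\lesssim[G]_m\|f\|_{m+1,\Omega}\\[1mm]
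\|B(f,G)\|_{m,\Omega}\lesssim[G]_{m+1}\|f\|_{m,\Omega}\\[1mm]
|(B(G,f),f)_{m,\Omega}|\lesssim[G]_m\|f\|_{m,\Omega}^2.
\end{array}\right.
\end{equation}
\end{lemma}

\begin{proof}
Cover $\R^3$ by a ball and by overlapping shells $|Z|\simeq2^i$, on each of which $\Omega$ is comparable to a constant $\Omega_i$. If $f_i=f(2^i\cdot)$ denotes the rescaled restriction of $f$, then $\|f\|_{m,\Omega}^2\simeq\sum_i2^{3i}\Omega_i\|f_i\|_{H^m}^2$. In particular $\|a_i\|_{H^m}\lesssim\|a\|_{m,\Z^{-3}}$ and $2^{-i}\|a_i\|_{H^m}\lesssim[a]_m$. On a fixed shell or ball, (i) is the Sobolev embedding, (ii) is interior elliptic regularity and interpolation, and (iii), (iv) follow from the algebra property of $H^m$ and $H^{m-1}$. Summing over $i$ gives the global bounds.

The first two lines of \eqref{bilinear} follow from (iii). For the third, the part of order zero is bounded using (i). In the top order part, we use (iv) to replace $\Delta^{m/2}B(G,f)$ by $B(G,\Delta^{m/2}f)$. We then integrate by parts, using the symmetry of $B(G,\cdot)$ and the bound $\Z^{-1}|G|+|\nabla G|\lesssim[G]_3$ given by (i).
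\end{proof}

\end{document}
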